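\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Schr\"odinger solitons on noncompact manifolds]{A short proof of
existence and spectral stability of Schr\"odinger solitons on noncompact
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borthwick, Donninger, Lenzmann, and Marzuola constructed solitary waves of
large frequency for the focusing nonlinear Schr\"odinger equation on
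rotationally symmetric manifolds and determined their spectral stability under
radial perturbations. We give a short proof of all four of their theorems, with
a weaker hypothesis and a better error bound. The wave comes from a contraction
in $L^2\cap C_0$ that needs only pointwise estimates. Its stability is read off
from the family $\mc L_-+\lambda^2\mc L_+^{-1}$, which is self-adjoint for real
$\lambda$ and treats the subcritical, critical, and supercritical powers at
once.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $d\geq2$ and $1<p<1+\frac4{d-2}$, where the upper bound is void
for $d=2$. We keep these assumptions throughout. On $\R^d$, the focusing
nonlinear Schr\"odinger equation
\[ i\partial_tu+\Delta u+|u|^{p-1}u=0 \]
has the solitary waves $e^{i\alpha^2t}\alpha^{\frac2{p-1}}Q(\alpha x)$,
$\alpha>0$. Here $Q$ is the \emph{ground state}, the unique positive radial
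$H^1$ solution of
\begin{equation}\label{eq:Q}
-\Delta Q+Q=Q^p .
\end{equation}
It is smooth, and $Q$ and $\nabla Q$ decay exponentially
\cite{Str77,BerLio83,Kwo89}. The linearization at these waves has a positive
eigenvalue exactly when $p$ exceeds the $L^2$-critical power $1+\frac4d$, see
\cite{CGNT}.

For large $\alpha$ the wave is concentrated near a point, so it should survive
a change of the metric. Borthwick, Donninger, Lenzmann, and Marzuola
\cite{BDLM} confirmed this on a class of warped products and described the
spectrum of the linearization. The purpose of this paper is to prove their
theorems by a simpler argument.

\subsection{Main results}
Let $\M^d$ be $\R^d$ equipped with the metric $dr^2+A(r)^2g_{\S^{d-1}}$, where
$r=|x|$. This is the warped product $(0,\infty)\times_A\S^{d-1}$ together with
its pole.

\begin{hypothesis}\label{hyp:A}
The function $A:\R\to\R$ is smooth and odd, $A'(0)=1$, and $A(r)\gtrsim r$ for
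$r>0$. Moreover,
\begin{equation}\label{eq:V}
V:=\frac{d-1}2\frac{A''(r)}{A(r)}
+\frac{(d-1)(d-3)}4\left[\frac{A'(r)^2}{A(r)^2}-\frac1{r^2}\right]
\end{equation}
has a finite limit $V_{0,d}$ as $r\to\infty$.
\end{hypothesis}

\begin{remark}
In \cite{BDLM} it is assumed in addition that
$V=V_{0,d}[1+O(\langle r\rangle^{-2})]$. We need no rate of convergence. The
choice $A=\sinh$ gives hyperbolic space.
\end{remark}

The equation under study is
\begin{equation}\label{eq:NLSM}
i\partial_tu+\Delta_{\M^d}u+|u|^{p-1}u=0,\qquad u:\R\times\M^d\to\C .
\end{equation}
In the following theorems, $\alpha_0>0$ is a sufficiently large constant that
depends only on $d$, $p$, and $A$.

\begin{theorem}[Existence]\label{thm:ex}
Under Hypothesis \ref{hyp:A}, for every $\alpha\geq\alpha_0$ there is a real
radial function $\rho_\alpha\in C^2(\R^d)$ with
\[ \|\rho_\alpha\|_{H^2(\R^d)}+\|\rho_\alpha\|_{L^\infty(\R^d)}
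\lesssim\alpha^{-2}, \]
uniformly in $\alpha$, such that
\[ Q_{\M^d,\alpha}(x):=\alpha^{\frac2{p-1}}
\left(\frac{|x|}{A(|x|)}\right)^{\frac{d-1}2}
\big[Q(\alpha x)+\rho_\alpha(\alpha x)\big] \]
belongs to $C^2(\M^d)$ and $e^{i\alpha^2t}Q_{\M^d,\alpha}$ solves
Eq.~\eqref{eq:NLSM} for all $t\in\R$.
\end{theorem}

\begin{remark}
The bound in \cite{BDLM} is $\alpha^{-1}$. The wave itself is the same, see
Remark \ref{rem:unique}.
\end{remark}

Linearizing Eq.~\eqref{eq:NLSM} at this wave and separating real and imaginary
parts leads to
\[ \widetilde{\mc L}_{\M^d,\alpha}:=
\begin{pmatrix}0&\widetilde{\mc L}_{\M^d,\alpha,-}\\
-\widetilde{\mc L}_{\M^d,\alpha,+}&0\end{pmatrix},\qquad
\begin{aligned}
\widetilde{\mc L}_{\M^d,\alpha,-}&:=-\Delta_{\M^d}+\alpha^2
-|Q_{\M^d,\alpha}|^{p-1},\\
\widetilde{\mc L}_{\M^d,\alpha,+}&:=-\Delta_{\M^d}+\alpha^2
-p|Q_{\M^d,\alpha}|^{p-1}.
\end{aligned} \]
These operators act in $L^2_\rad(\M^d,\C^2)$ and $L^2_\rad(\M^d)$,
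respectively, and their domains are the radial $C_c^\infty$ functions. As in
\cite{BDLM}, the essential spectrum of a closed operator $T$ is
$\sigma_e(T):=\bigcap_K\sigma(T+K)$, where $K$ runs over the compact operators.
An eigenvalue is \emph{simple} if its algebraic multiplicity is one.

\begin{theorem}[Structure of the spectrum]\label{thm:spec}
Under Hypothesis \ref{hyp:A}, for $\alpha\geq\alpha_0$ the operator
$\widetilde{\mc L}_{\M^d,\alpha}$ has a closure $\mc L_{\M^d,\alpha}$, and:
\begin{itemize}
\item $\sigma(\mc L_{\M^d,\alpha})=-\sigma(\mc L_{\M^d,\alpha})
\subset\R\cup i\R$.
\item $\sigma_e(\mc L_{\M^d,\alpha})
=\{i\tau:\tau\in\R,\ |\tau|\geq\alpha^2+V_{0,d}\}$.
\item Every other point of the spectrum is an isolated eigenvalue of finite
algebraic multiplicity.
\item Zero is an eigenvalue, and $\ker\mc L_{\M^d,\alpha}$ is spanned by
$(0,Q_{\M^d,\alpha})$.
\end{itemize}
\end{theorem}

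\begin{theorem}[Noncritical powers]\label{thm:noncrit}
Under Hypothesis \ref{hyp:A}, let $p\neq1+\frac4d$ and $\alpha\geq\alpha_0$.
Then the eigenvalue $0$ of $\mc L_{\M^d,\alpha}$ has algebraic multiplicity
$2$, and:
\begin{itemize}
\item For $p<1+\frac4d$, no eigenvalue of $\mc L_{\M^d,\alpha}$ is positive.
\item For $p>1+\frac4d$, exactly one eigenvalue $\lambda_\alpha$ is positive,
and both $\lambda_\alpha$ and $-\lambda_\alpha$ are simple.
\end{itemize}
\end{theorem}

\begin{theorem}[Stability criterion]\label{thm:crit}
Under Hypothesis \ref{hyp:A}, for $\alpha\geq\alpha_0$ the operator
$\widetilde{\mc L}_{\M^d,\alpha,+}$ is essentially self-adjoint and its closure
$\mc L_{\M^d,\alpha,+}$ has a bounded inverse. Put
\[ \kappa_{\M^d,\alpha}:=\big(\mc L_{\M^d,\alpha,+}^{-1}Q_{\M^d,\alpha}\big|
Q_{\M^d,\alpha}\big)_{L^2(\M^d)} . \]
For every admissible $p$, and in particular for $p=1+\frac4d$:
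\begin{itemize}
\item If $\kappa_{\M^d,\alpha}\leq0$, no eigenvalue of $\mc L_{\M^d,\alpha}$ is
positive.
\item If $\kappa_{\M^d,\alpha}>0$, exactly one eigenvalue $\lambda_\alpha$ is
positive, and both $\lambda_\alpha$ and $-\lambda_\alpha$ are simple.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.3, 1.5, 1.6, and 1.7 of \cite{BDLM}
(numbered as on arXiv). The third item of Theorem \ref{thm:spec} says that
$\sigma\setminus\sigma_e$ has no accumulation point outside $\sigma_e$. This is
the sense in which the absence of accumulation points is proved in
\cite[Lemma 4.8]{BDLM}.
\end{remark}

Two choices make the proof short. First, we construct $\rho_\alpha$ in
$L^2\cap C_0$. On this space $(1-\Delta)^{-1}$ is bounded because its kernel is
integrable, and the nonlinearity is controlled by the mean value theorem. This
replaces the ODE fundamental systems, the theory of radial distributions, and
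the Sobolev estimates for the nonlinearity in \cite{BDLM}.

Second, in the eigenvalue problem $\mc L_-v=\lambda u$, $\mc L_+u=-\lambda v$
we invert $\mc L_+$ rather than $\mc L_-$. On radial functions this is possible
without any constraint, and it gives
\begin{equation}\label{eq:pencil}
(\mc L_-+\lambda^2\mc L_+^{-1})v=0 .
\end{equation}
The operator in \eqref{eq:pencil} is a bounded perturbation of $\mc L_-$, so no
questions about domains arise. Its quadratic form, evaluated at the soliton, is
$\lambda^2$ times the quantity that decides stability. We therefore need no
square root of $\mc L_-$, no constrained version of $\mc L_+$, no Riesz
projections, and no information about the Euclidean matrix operator. Apart from
textbook analysis, the only input is the classical description of the two
scalar Euclidean operators in Theorem \ref{thm:Eucl}, which \cite{BDLM} uses as
well.

\subsection{Further related results}
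The reduction to $\R^d$ in Section \ref{sec:prelim} is taken from
\cite{BanDuy07,ChrMar10}, and the plan of rescaling and perturbing off $Q$ is
that of \cite{BDLM}. Large-frequency branches for equations with a potential
are studied in a similar way in \cite{KKP11}. On hyperbolic space, ground
states were constructed variationally in \cite{ChrMar10}, and the dependence of
their mass on the frequency was recently analyzed in \cite{GoeGup26}.

The criterion in Theorem \ref{thm:crit} is due to Vakhitov and Kolokolov
\cite{VakKol73}, see also \cite{Gri88}. The proofs known to us have two steps.
One first passes to the orthogonal complement of the soliton, where one studies
either $\mc L_-^{1/2}\mc L_+\mc L_-^{1/2}$ or the compression of
$\mc L_++\lambda^2\mc L_-^{-1}$. One then determines the sign of $\mc L_+$ on
that complement, usually from the function $z\mapsto((\mc L_+-z)^{-1}Q|Q)$. See
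\cite[Section 2.2]{CGNT}, the concise account in \cite[Section 1]{Com11}, and
the general theory in \cite{ChuPel10}. The compressed pencil of these works is
the closest relative of \eqref{eq:pencil}, which removes both steps. Schur
complements are of course standard. Our proof that $\lambda^2$ is real adapts
the one in \cite[Section 2.2]{CGNT}. Finding a growing mode by following the
bottom of the spectrum of a self-adjoint family is also a known device, see for
instance \cite{RouTzv10} and \cite[Section 3]{GuoNak26}.

\section{Preliminary transformations}\label{sec:prelim}

\noindent From now on Hypothesis \ref{hyp:A} is in force. Unless indicated
otherwise, function spaces are over $\R^d$, and $(\cdot|\cdot)$ and
$\|\cdot\|$ are the inner product and norm of $L^2$. We write
$F(t):=|t|^{p-1}t$.

\subsection{Conjugation and rescaling}
The function $A(r)/r$ is smooth, even, bounded below by a positive constant,
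and equal to $1$ at $r=0$. Hence
\[ a(x):=\left(\frac{A(|x|)}{|x|}\right)^{\frac{d-1}2} \]
is smooth on $\R^d$, with $a\gtrsim1$, $a(0)=1$, and $\nabla a(0)=0$. The
volume element of $\M^d$ is $a^2dx$. For radial $f$ we have
$\Delta_{\M^d}f=f''+(d-1)\frac{A'}Af'=\Delta f+2a^{-1}\nabla a\cdot\nabla f$,
that is,
\begin{equation}\label{eq:conj}
a\,\Delta_{\M^d}f=(\Delta-V)(af),\qquad V=\frac{\Delta a}{a}.
\end{equation}
Differentiation shows that this $V$ is the function \eqref{eq:V}. Thus $V$ is
smooth on $\R^d$, and it is bounded since it has a limit at infinity. Set
\[ \varphi_\alpha(x):=a(x/\alpha)^{1-p},\qquad
V_\alpha(x):=\alpha^{-2}V(x/\alpha). \]
Uniformly in $x\in\R^d$ and $\alpha>0$, we then have
\begin{equation}\label{eq:coeff}
0<\varphi_\alpha(x)\lesssim1,\qquad
|\varphi_\alpha(x)-1|\lesssim\alpha^{-2}|x|^2,\qquad
|V_\alpha(x)|\lesssim\alpha^{-2}.
\end{equation}
Let $R$ be real and radial. By \eqref{eq:conj}, the function
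$e^{i\alpha^2t}\alpha^{\frac2{p-1}}a(x)^{-1}R(\alpha x)$ solves
Eq.~\eqref{eq:NLSM} if and only if
\begin{equation}\label{eq:R}
-\Delta R+R+V_\alpha R-\varphi_\alpha F(R)=0 .
\end{equation}

\subsection{The Euclidean operators}
The operators
\[ \mc L_-:=-\Delta+1-Q^{p-1},\qquad \mc L_+:=-\Delta+1-pQ^{p-1} \]
are self-adjoint in $L^2_\rad$ with domain $H^2_\rad$, and their essential
spectrum is $[1,\infty)$ by Weyl's theorem. We quote the following from
\cite{Wei85,Kwo89}, see also \cite[Lemmas 2.1 and 2.2]{CGNT}.

\begin{theorem}\label{thm:Eucl}
On $L^2_\rad$, the operator $\mc L_-$ is nonnegative and its kernel is spanned
by $Q$. The operator $\mc L_+$ has trivial kernel and exactly one negative
eigenvalue, counted with multiplicity.
\end{theorem}

In particular, $\mc L_+$ has a bounded inverse on $L^2_\rad$. In view of
Eq.~\eqref{eq:Q}, the substitution $R=Q+\rho$ turns Eq.~\eqref{eq:R} into
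\begin{equation}\label{eq:rho}
\mc L_+\rho=\mc N_\alpha(\rho),\qquad
\mc N_\alpha(\rho):=\varphi_\alpha F(Q+\rho)-V_\alpha(Q+\rho)-Q^p-pQ^{p-1}\rho .
\end{equation}

\section{Existence of the soliton}

\noindent Let $C_0$ denote the continuous functions on $\R^d$ that vanish at
infinity. We solve Eq.~\eqref{eq:rho} in the Banach space $X$ of real radial
functions in $L^2\cap C_0$, with norm $\|f\|_X:=\|f\|+\|f\|_{L^\infty}$.

\subsection{The linear part}
The operator $\mc G:=(1-\Delta)^{-1}$ is an isomorphism from $L^2_\rad$ onto
$H^2_\rad$. It is convolution with the radial function
\[ g(x)=\int_0^\infty e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,dt,\qquad
\|g\|_{L^1}=1, \]
so it is also bounded on $X$.

\begin{lemma}\label{lem:compact}
Let $W\in C_0$ be real and radial. Then $\mc GW$ is compact on $X$, and
multiplication by $W$ is compact from $H^2_\rad$ to $L^2_\rad$.
\end{lemma}

\begin{proof}
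On both $X$ and $L^2_\rad$, the map $u\mapsto g*(Wu)$ has norm at most
$\|g\|_{L^1}\|W\|_{L^\infty}$. To prove that it is compact on these spaces, we
may therefore replace $g$ and $W$ by radial test functions. The image of the
unit ball of $L^2$ is then bounded in $C^1$ and supported in a fixed ball, and
the Arzel\`a--Ascoli theorem applies. The adjoint $W\mc G$ is thus compact on
$L^2_\rad$ as well, which is the second claim.
\end{proof}

\begin{lemma}\label{lem:inverse}
For $f\in X$ we have $\mc L_+^{-1}f\in X$ and
$\|\mc L_+^{-1}f\|_X+\|\mc L_+^{-1}f\|_{H^2}\lesssim\|f\|_X$.
\end{lemma}

\begin{proof}
Let $W:=pQ^{p-1}$. If $u\in X$ and $u=\mc GWu$, then $u\in H^2_\rad$ and
$\mc L_+u=0$, so $u=0$ by Theorem \ref{thm:Eucl}. By Lemma \ref{lem:compact}
and the Fredholm alternative, $1-\mc GW$ has a bounded inverse on $X$. The
function $u:=(1-\mc GW)^{-1}\mc Gf$ satisfies $\|u\|_X\lesssim\|f\|_X$ and
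$u=\mc G(Wu+f)$. Hence $\|u\|_{H^2}\lesssim\|f\|_X$ and $\mc L_+u=f$.
\end{proof}

\subsection{The fixed point}
One quantity controls all error terms, here and in the next section:
\[ \eta(\alpha,\delta):=\sup_{x\in\R^d,\ |t|\leq\delta}
\Big(p\,\big|\varphi_\alpha(x)|Q(x)+t|^{p-1}-Q(x)^{p-1}\big|
+|V_\alpha(x)|\Big). \]
By \eqref{eq:coeff} and the boundedness of $|x|^2Q^{p-1}$,
\[ \eta(\alpha,\delta)\lesssim
\sup_{x\in\R^d,\ |t|\leq\delta}\big||Q(x)+t|^{p-1}-Q(x)^{p-1}\big|
+\alpha^{-2}. \]
Since $|\cdot|^{p-1}$ is uniformly continuous on bounded sets, it follows that
\begin{equation}\label{eq:eta}
\eta(\alpha,\delta)\to0\qquad\text{as }(\alpha^{-1},\delta)\to(0,0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $X_\delta$ be the closed ball in $X$ of radius $\delta$ about $0$. For
$\rho,\widetilde\rho\in X_\delta$, the mean value theorem and \eqref{eq:coeff}
give the pointwise bounds
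\begin{align*}
|\mc N_\alpha(\rho)-\mc N_\alpha(\widetilde\rho)|
&\leq\eta(\alpha,\delta)|\rho-\widetilde\rho|,\\
|\mc N_\alpha(0)|=|(\varphi_\alpha-1)Q^p-V_\alpha Q|
&\lesssim\alpha^{-2}(1+|x|^2)Q .
\end{align*}
Thus $\mc K_\alpha:=\mc L_+^{-1}\mc N_\alpha$ maps $X_\delta$ into $X$. By
Lemma \ref{lem:inverse} and \eqref{eq:eta}, we can fix $\delta$ and $\alpha_0$
such that, for $\alpha\geq\alpha_0$, the map $\mc K_\alpha$ has Lipschitz
constant at most $\frac12$ on $X_\delta$ and
$\|\mc K_\alpha(0)\|_X\leq\frac\delta2$. It then has a unique fixed point
$\rho_\alpha\in X_\delta$, and
\[ \|\rho_\alpha\|_X\leq2\|\mc K_\alpha(0)\|_X\lesssim\alpha^{-2},\qquad
\|\rho_\alpha\|_{H^2}\lesssim\|\mc N_\alpha(\rho_\alpha)\|_X
\lesssim\alpha^{-2}. \]
The function $R_\alpha:=Q+\rho_\alpha$ solves Eq.~\eqref{eq:R} in the sense of
distributions.

It remains to check regularity. A continuous function is $C^1$ if its
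distributional Laplacian is locally bounded, and $C^2$ if its Laplacian is
$C^1$ (Weyl's lemma and \cite[Lemmas 4.1 and 4.2]{GilTru01}). The first fact
and Eq.~\eqref{eq:R} give $R_\alpha\in C^1$. Since $F\in C^1(\R)$, the second
then gives $R_\alpha\in C^2$. As $a$ is smooth and positive,
$Q_{\M^d,\alpha}\in C^2(\M^d)$.
\end{proof}

\begin{remark}\label{rem:unique}
Continuous radial $H^1$ functions vanish at infinity when $d\geq2$
\cite{Str77}. So every continuous real radial solution of Eq.~\eqref{eq:rho}
that is small enough in $H^2\cap L^\infty$ lies in $X_\delta$ and equals
$\rho_\alpha$. For large $\alpha$ this applies to the solution constructed in
\cite{BDLM}.
\end{remark}

\section{Spectral stability of the soliton}

\subsection{The linearized operator}
In the rescaled variables, the linearization is given by
\[ \mc L_\alpha:=\begin{pmatrix}0&\mc L_{\alpha,-}\\
-\mc L_{\alpha,+}&0\end{pmatrix},\qquad
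\begin{aligned}
\mc L_{\alpha,-}&:=-\Delta+1+V_\alpha-\varphi_\alpha|R_\alpha|^{p-1},\\
\mc L_{\alpha,+}&:=-\Delta+1+V_\alpha-p\varphi_\alpha|R_\alpha|^{p-1}.
\end{aligned} \]
The potentials are real and bounded. Hence $\mc L_{\alpha,\pm}$ are
self-adjoint with domain $H^2_\rad$, and $\mc L_\alpha$ is closed with domain
$H^2_\rad\times H^2_\rad$.

\begin{lemma}\label{lem:scalar}
There is a $\gamma>0$ such that the following holds for all large $\alpha$.
\begin{enumerate}
\item[(a)] $\mc L_{\alpha,-}R_\alpha=0$, and
$(\mc L_{\alpha,-}w|w)\geq\gamma\|w\|^2$ for all $w\in H^2_\rad$ with
$w\perp R_\alpha$.
\item[(b)] $\mc L_{\alpha,+}$ has a bounded inverse $\mc B$. There is an
$f\in H^2_\rad$ such that $(\mc Bf|f)<0$ and $(\mc Bw|w)>0$ for all nonzero
$w\in L^2_\rad$ with $w\perp f$.
\item[(c)] The number $\kappa_\alpha:=(\mc BR_\alpha|R_\alpha)$ converges to
$\big(\frac d4-\frac1{p-1}\big)\|Q\|^2$ as $\alpha\to\infty$.
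\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Eucl}, the first min-max value of $\mc L_-$ is zero, that
of $\mc L_+$ is negative, and both second min-max values are at least $2\gamma$
for some $\gamma>0$. By \eqref{eq:eta},
\[ \|\mc L_{\alpha,\pm}-\mc L_\pm\|_{L^2\to L^2}
\leq\eta(\alpha,\|\rho_\alpha\|_{L^\infty})\to0, \]
and min-max values move by at most this norm. So for large $\alpha$ the
spectrum of $\mc L_{\alpha,\pm}$ consists of one simple eigenvalue
$E_\pm<\gamma$ and a subset of $[\gamma,\infty)$, with $E_+<0$.
Eq.~\eqref{eq:R} reads $\mc L_{\alpha,-}R_\alpha=0$, which forces $E_-=0$. The
spectral theorem now gives (a) and (b), with $f$ an eigenfunction for $E_+$.

A Neumann series shows that $\mc B\to\mc L_+^{-1}$ in norm. Also
$R_\alpha\to Q$ in $L^2$, so $\kappa_\alpha\to(\mc L_+^{-1}Q|Q)$. Let
$S:=\frac2{p-1}Q+x\cdot\nabla Q\in L^2_\rad$. Differentiating the equation for
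$\beta^{\frac2{p-1}}Q(\beta x)$ at $\beta=1$ gives $\mc L_+S=-2Q$, and in
particular $S\in H^2_\rad$. An integration by parts yields
\[ (\mc L_+^{-1}Q|Q)=-\tfrac12(S|Q)
=\big(\tfrac d4-\tfrac1{p-1}\big)\|Q\|^2 . \qedhere \]
\end{proof}

\subsection{Reduction to a scalar operator}
Fix $\alpha$ so large that Lemma \ref{lem:scalar} applies and
$m:=1+\alpha^{-2}V_{0,d}>0$. For $s\in\C$, define
\[ \mc T(s):=\mc L_{\alpha,-}+s\mc B:\ H^2_\rad\to L^2_\rad . \]
This operator is self-adjoint when $s$ is real. The equation
$(z-\mc L_\alpha)(u,v)=(h_1,h_2)$ means $zu-\mc L_{\alpha,-}v=h_1$ and
$\mc L_{\alpha,+}u+zv=h_2$. Solving the second equation for $u$, we see that it
is equivalent to
\begin{equation}\label{eq:schur}
u=\mc B(h_2-zv),\qquad \mc T(z^2)v=z\mc Bh_2-h_1 .
\end{equation}
Consequently, for every $z\in\C$,
\begin{equation}\label{eq:equiv}
\begin{gathered}
z\in\sigma(\mc L_\alpha)\iff\mc T(z^2)\text{ is not bijective},\\
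\ker(z-\mc L_\alpha)=\{(-z\mc Bv,v):v\in\ker\mc T(z^2)\}.
\end{gathered}
\end{equation}

\subsection{Structure of the spectrum}
We use two standard facts about a closed, densely defined operator $T$ in a
Hilbert space.
\begin{enumerate}
\item[(F1)] $z\notin\sigma_e(T)$ if and only if $z-T$ is Fredholm of index zero
\cite[Chapter 7]{Sch02}.
\item[(F2)] Suppose that $z-T$ is Fredholm for all $z$ in a connected open set
$\Omega$ that meets the resolvent set. Then every point of
$\sigma(T)\cap\Omega$ is an isolated eigenvalue of finite algebraic
multiplicity \cite[Theorem XVII.2.1]{GGK90}.
\end{enumerate}

\begin{proposition}\label{prop:structure}
We have $\sigma(\mc L_\alpha)=-\sigma(\mc L_\alpha)\subset\R\cup i\R$ and
\[ \sigma_e(\mc L_\alpha)=\Sigma:=\{i\tau:\tau\in\R,\ |\tau|\geq m\}. \]
The remaining spectral points are isolated eigenvalues of finite algebraic
multiplicity. The kernel of $\mc L_\alpha$ is spanned by $(0,R_\alpha)$, and if
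$\kappa_\alpha\neq0$, the eigenvalue $0$ has algebraic multiplicity $2$.
\end{proposition}

\begin{proof}
The symmetry and the description of the kernel follow from \eqref{eq:equiv} and
Lemma \ref{lem:scalar}(a).

Let $\mc L_0$ be the matrix operator obtained by replacing both
$\mc L_{\alpha,\pm}$ by $-\Delta+m$. It is skew-adjoint, and its spectrum
$\Sigma$ has no isolated points. So $z-\mc L_0$ is invertible for
$z\notin\Sigma$ and is not Fredholm for $z\in\Sigma$. The entries of
$\mc L_\alpha-\mc L_0$ are real radial functions in $C_0$, so this difference
is compact from $H^2_\rad\times H^2_\rad$ to $L^2_\rad\times L^2_\rad$ by Lemma
\ref{lem:compact}. Hence $z-\mc L_\alpha$ is Fredholm of index zero exactly for
$z\notin\Sigma$, and (F1) gives $\sigma_e(\mc L_\alpha)=\Sigma$.

Suppose that $z^2\notin\R$ and $\mc T(z^2)v=0$. In the identity
$(\mc L_{\alpha,-}v|v)+z^2(\mc Bv|v)=0$ both inner products are real, so both
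vanish. By Lemma \ref{lem:scalar}(a), $v$ is a multiple of $R_\alpha$. Then
$z^2\mc Bv=\mc T(z^2)v=0$, and $v=0$. Thus $z-\mc L_\alpha$ is injective and,
having index zero, invertible. This proves
$\sigma(\mc L_\alpha)\subset\R\cup i\R$ and allows us to apply (F2) with
$\Omega=\C\setminus\Sigma$.

Finally, $\mc L_\alpha(\mc BR_\alpha,0)=-(0,R_\alpha)$, so
$\ker\mc L_\alpha^2$ is spanned by $(0,R_\alpha)$ and $(\mc BR_\alpha,0)$. If
$(u,v)\in\ker\mc L_\alpha^3$, then
$\mc L_\alpha(u,v)=(c\mc BR_\alpha,c'R_\alpha)$ for some $c,c'\in\C$, and
$c\kappa_\alpha=(\mc L_{\alpha,-}v|R_\alpha)=0$. For $\kappa_\alpha\neq0$ we
get $c=0$, and hence $\ker\mc L_\alpha^3=\ker\mc L_\alpha^2$.
\end{proof}

\subsection{Positive eigenvalues}

\begin{proposition}\label{prop:VK}
The operator $\mc L_\alpha$ has a positive eigenvalue $\lambda$ if and only if
$\kappa_\alpha>0$. In that case $\lambda$ is unique, and $\pm\lambda$ are
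simple eigenvalues.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $\lambda>0$ be an eigenvalue and $s:=\lambda^2$. By
\eqref{eq:equiv}, $\mc T(s)v=0$ for some $v\neq0$. Lemma \ref{lem:scalar} shows
that $(\mc T(s)w'|w')>0$ for all nonzero $w'\in H^2_\rad$ with $w'\perp f$. In
particular, $(v|f)\neq0$. So every $w\in H^2_\rad$ can be written as $w=cv+w'$
with $w'\perp f$, and $(\mc T(s)w|w)=(\mc T(s)w'|w')$. We conclude that
\begin{equation}\label{eq:nonneg}
(\mc T(s)w|w)\geq0,\quad\text{with equality only for multiples $w$ of $v$}.
\end{equation}
Since $\mc T(s)R_\alpha=s\mc BR_\alpha\neq0$, the vectors $R_\alpha$ and $v$
are not proportional. By \eqref{eq:nonneg} and Lemma \ref{lem:scalar}(a),
\begin{equation}\label{eq:signs}
s\kappa_\alpha=(\mc T(s)R_\alpha|R_\alpha)>0,\qquad
s(\mc Bv|v)=-(\mc L_{\alpha,-}v|v)<0 .
\end{equation}
The first inequality says that $\kappa_\alpha>0$.

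\emph{Uniqueness and simplicity.} If $\widetilde\lambda>\lambda$, then
$(\mc T(\widetilde\lambda^2)v|v)=(\widetilde\lambda^2-s)(\mc Bv|v)<0$. Since
\eqref{eq:nonneg} holds at every positive eigenvalue, $\widetilde\lambda$ is
not one. So there is at most one positive eigenvalue. Now let $z=\pm\lambda$.
By \eqref{eq:equiv} and \eqref{eq:nonneg}, $\ker(z-\mc L_\alpha)$ is spanned by
$(-z\mc Bv,v)$. If this vector were in the range of $z-\mc L_\alpha$, then
\eqref{eq:schur} would give a $w$ with $\mc T(s)w=2z\mc Bv$. Pairing with $v$
would yield $(\mc Bv|v)=0$, contrary to \eqref{eq:signs}. Hence $z$ is simple.

\emph{Sufficiency.} Let $\kappa_\alpha>0$. The function
$\mu(s):=\inf\sigma(\mc T(s))$ is finite and Lipschitz on $\R$, because
$\mc B$ is bounded. Write $w\in H^2_\rad$ as $cR_\alpha+w'$ with
$w'\perp R_\alpha$. Completing the square, we find
\[ (\mc Bw|w)\geq\kappa_\alpha|c|^2-2|c|\,\|\mc BR_\alpha\|\,\|w'\|
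-\|\mc B\|\,\|w'\|^2\geq-C\|w'\|^2, \]
where $C:=\|\mc B\|+\kappa_\alpha^{-1}\|\mc BR_\alpha\|^2$. Thus
$(\mc T(s)w|w)\geq(\gamma-sC)\|w'\|^2$ for $s>0$, and so $\mu(\gamma/C)\geq0$.
On the other hand, $(\mc T(s)f|f)\to-\infty$ as $s\to\infty$. Therefore
$\mu(s)=0$ for some $s>0$, and then $0\in\sigma(\mc T(s))$. By
\eqref{eq:equiv}, $\sqrt s\in\sigma(\mc L_\alpha)$, and this point is an
eigenvalue by Proposition \ref{prop:structure}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:spec}, \ref{thm:noncrit}, and
\ref{thm:crit}]
The map $\mc U_\alpha h(x):=\alpha^{-d/2}(ah)(x/\alpha)$ is unitary from
$L^2_\rad(\M^d)$ onto $L^2_\rad(\R^d)$ and restricts to a bijection between
radial test functions. On these, \eqref{eq:conj} gives
\[ \mc U_\alpha\widetilde{\mc L}_{\M^d,\alpha,\pm}\,\mc U_\alpha^{-1}
=\alpha^2\mc L_{\alpha,\pm}. \]
Radial test functions are dense in $H^2_\rad$, and the graph norms of
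$\mc L_{\alpha,\pm}$ are equivalent to the $H^2$ norm. Hence
$\widetilde{\mc L}_{\M^d,\alpha,\pm}$ and $\widetilde{\mc L}_{\M^d,\alpha}$ are
closable, and $\mc U_\alpha$ conjugates their closures to
$\alpha^2\mc L_{\alpha,\pm}$ and $\alpha^2\mc L_\alpha$. Moreover,
\[ \mc U_\alpha Q_{\M^d,\alpha}=\alpha^{\frac2{p-1}-\frac d2}R_\alpha,\qquad
\kappa_{\M^d,\alpha}=\alpha^{\frac4{p-1}-d-2}\kappa_\alpha,\qquad
\alpha^2m=\alpha^2+V_{0,d}. \]
Theorem \ref{thm:spec} now follows from Proposition \ref{prop:structure}, and
Theorem \ref{thm:crit} from Lemma \ref{lem:scalar}(b) and Proposition
\ref{prop:VK}. If $p\neq1+\frac4d$, then by Lemma \ref{lem:scalar}(c) the
number $\kappa_\alpha$ is nonzero for large $\alpha$ and has the sign of
$p-1-\frac4d$. So the same two propositions give Theorem \ref{thm:noncrit}.
\end{proof}

\end{document}
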